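\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Volume-preserving Nonlocal Flow of Convex Bodies with Arbitrary Parabolic Speed\thanks{AMS Subject Classifications: 53E10 (primary), 35B40, 35D40, 35K55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the volume-preserving flow of convex bodies in $\mathbb{R}^{n+1}$ by an increasing symmetric function of the principal curvatures, with no concavity, homogeneity or growth assumption. We show that the flow can be continued through its singularities, is smooth after a finite time, and converges exponentially to a ball in $C^\infty$-norm. For curves and surfaces the speed is arbitrary. In higher dimensions we impose a mild condition on its first derivatives.
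\end{abstract}

\section{Introduction.}

A nonlocal curvature flow moves a closed convex hypersurface $M_t=\partial K_t\subset\mathbb{R}^{n+1}$ by a function of its curvature, corrected by a global term that keeps some geometric quantity fixed. When this quantity is the enclosed volume, the equation is
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\left[F(\kappa)-\lambda(t)\right]\mathbf{N}_{in},\qquad \lambda(t)=\frac1{|M_t|}\int_{M_t}F(\kappa)\,d\mu ,
\end{equation}
where $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures and $\mathbf N_{in}$ is the inward normal. We call $F$ a \emph{parabolic speed} if it is a smooth symmetric function on $(0,\infty)^n$ with $\partial F/\partial\kappa_i>0$. Spheres are stationary for every $F$. The basic question is for which $F$ they attract all convex initial data.

Convergence was proved by Gage \cite{Ga} for $n=1$, $F=k$, and by Huisken \cite{H} for the mean curvature $H$. McCoy \cite{M1,M2} treated speeds homogeneous of degree one under convexity or concavity conditions. Higher degrees were treated under a pinching assumption in \cite{CS,Guo}. Without pinching, Tsai and Wang \cite{TW} settled the case $F=k^\alpha$, $\alpha>0$, for curves, Sinestrari \cite{Si} the case $F=H^\alpha$, and Bertini and Sinestrari \cite{BS} a class of nonhomogeneous functions of $H$. The work closest to ours is that of Andrews and Wei \cite{AW}. It covers all positive powers of the elementary symmetric functions $\sigma_k$, certain nonhomogeneous functions of $\sigma_k$, and, by Alexandrov reflection, a class of uniformly monotone speeds. For the speeds $F=-k^{-\alpha}$, which are mentioned but not studied in \cite{TW}, Gao, Pan and Tsai \cite{GPT} proved convergence provided that the curvature does not blow up.

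These results rest on curvature estimates, which need some algebraic structure of $F$. For general $F$ such estimates are false. Contraction flows can lose both smoothness and convexity \cite{AMZ}, and nonconcave uniformly elliptic equations have singular solutions \cite{NV}. The flow (\ref{flow}) itself can become singular even when $n=1$ (see Remark \ref{rmk-sing}).

We show that the long time behavior does not depend on such structure. A \emph{convex body} is a compact convex set with nonempty interior, and \emph{strictly convex} means that all $\kappa_i>0$. A \emph{generalized solution} is a family of convex bodies whose support function solves the equation in the viscosity sense (Definition \ref{def}).

\begin{theorem}\label{thm-1}
Assume $n=1$ or $n=2$. Let $F$ be any parabolic speed and $K_0\subset\mathbb{R}^{n+1}$ any convex body. Then (\ref{flow}) has a volume-preserving generalized solution $K_t$, $t\in[0,\infty)$, starting from $K_0$, with the following properties.
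\begin{enumerate}
\item[(a)] After a finite time, $\partial K_t$ is a smooth strictly convex solution of (\ref{flow}).
\item[(b)] As $t\to\infty$, $\partial K_t$ converges exponentially in the $C^\infty$ topology to a fixed round sphere.
\item[(c)] If $\partial K_0$ is smooth and strictly convex, then $\partial K_t$ agrees with the smooth strictly convex solution for as long as the latter exists.
\end{enumerate}
\end{theorem}

In higher dimensions we require that principal curvatures of moderate size have comparable influence on the speed:
\begin{equation}\label{H}
\begin{array}{c}
\text{for each compact interval }J\subset(0,\infty)\text{ there is }C_J\text{ such that}\\[1mm]
\partial F/\partial\kappa_i\le C_J\,\partial F/\partial\kappa_j\quad\text{whenever }\kappa_i,\kappa_j\in J.
\end{array}
\end{equation}

\begin{theorem}\label{thm-2}
The conclusions of Theorem \ref{thm-1} hold in every dimension for every parabolic speed satisfying (\ref{H}).
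\end{theorem}

Condition (\ref{H}) is automatic for $n\le2$, by compactness, so Theorem \ref{thm-1} is a special case. It holds for each $\sigma_k$, for every parabolic speed of the form $\sum_i\varphi(\kappa_i)$, and for every uniformly elliptic speed. It also holds for every $F$ that is both concave and inverse concave, such as $(\sigma_k/\sigma_l)^{1/(k-l)}$, since then $F_i\le F_j$ and $\kappa_i^2F_i\ge\kappa_j^2F_j$ for $\kappa_i\ge\kappa_j$. Finally, it is inherited by any function of finitely many such speeds that has positive partial derivatives. Thus Theorem \ref{thm-2} applies to $(\sigma_k/\sigma_l)^\alpha$, $-H^{-\alpha}$, $\sum\arctan\kappa_i$, all positive powers of all power means, and arbitrary sums of these. By (b) and (c), every smooth strictly convex solution that exists for all time converges to a sphere, with no assumption on its curvature as $t\to\infty$.

The solution is constructed in Section \ref{sec-exist}, using the reflection principle of Chow and Gulliver \cite{CG}. The usual way to deduce convergence from reflection is the strong maximum principle. It is not directly available here, because the equation degenerates on flat pieces and edges. The main idea of Section \ref{sec-conv} is to consider all reflections at once and to work at a pair of points that is extremal among all of them. Varying the mirror then bounds the relevant radii of curvature both above and below, so only the values of $F$ on a compact set matter. We carry this out with a two-point maximum principle in the spirit of \cite{IL,AC}. Smoothness near a ball follows the small perturbation method of Savin \cite{Sa} and Y. Wang \cite{W}. Since our equation is a priori only continuous in $t$, we give a proof in the Appendix.

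We treat only the volume constraint, and we do not claim that generalized solutions are unique after a singularity. They are convex by definition. If $F$ is extended beyond the positive cone and the extended flow loses convexity, that flow is not the one considered here.

\section{Long time existence of the flow.}\label{sec-exist}

\subsection{Generalized solutions.}

For a function $f$ on $S^n$ put $r[f]=\nabla^2f+fI$. We identify symmetric forms with matrices and write $A(\xi)=\langle A\xi,\xi\rangle$. For a positive definite matrix $r$ with eigenvalues $r_i$, set
\[
G(r)=-F(1/r_1,\dots,1/r_n).
\]
The derivative $\dot G(r)$ has the same eigenvectors as $r$, with eigenvalues $G_i=\kappa_i^2F_i>0$. Condition (\ref{H}) for $F$ is equivalent to the same condition for $G$. In terms of the support function $u$ of $K_t$, the flow is
\begin{equation}\label{supp}
u_t=G(r[u])+\lambda(t).
\end{equation}
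We work with a primitive $\Lambda$ of $\lambda$, which need not be differentiable.

\begin{definition}\label{def}
A generalized solution is a pair of continuous functions $u(x,t)$, $\Lambda(t)$, where $u(\cdot,t)$ is the support function of a convex body $K_t$, with the following property. Let $\phi$ be $C^2$ in $x$ and $C^1$ in $t$. If $u-\Lambda-\phi$ has a local maximum (minimum) at an interior time, and $r=\nabla^2\phi+uI$ is positive definite at that point, then $\phi_t\le G(r)$ (respectively $\phi_t\ge G(r)$) there. The solution is volume-preserving if $|K_t|$ is constant.
\end{definition}

This is the usual viscosity notion \cite{CIL}; compare the generalized convex solutions in \cite{AMZ}. It is invariant under translations and stable under locally uniform convergence. As usual, the inequalities extend to extrema that are one-sided in time. At a local maximum we always have $r\ge0$, because $u$ is a support function.

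\begin{lemma}\label{lem-comp}
Let $(u,\Lambda)$ be a volume-preserving generalized solution. Let $(u^*,\Lambda^*)$ be a smooth strictly convex solution of (\ref{flow}) on $[t_0,t_1]$ with the same volume and with $\Lambda^*(t_0)=\Lambda(t_0)$. If $|u-u^*|\le\eps$ at time $t_0$ and $\eps$ is small, then
\[
|u-u^*|+|\Lambda-\Lambda^*|\le C\eps\quad\text{on }[t_0,t_1].
\]
The constants depend only on $F$, $r[u^*]$ and $t_1-t_0$.
\end{lemma}

\begin{proof}
Put $\delta=\Lambda-\Lambda^*$. Choose $L,\delta_0>0$ with $|G(r[u^*]+sI)-G(r[u^*])|\le L|s|$ for $|s|\le\delta_0$. Let $\eta'=2L(|\delta|+\eta)$ and $\eta(t_0)=2\eps$. While $|\delta|+\eta<\delta_0$, we have $|u-u^*-\delta|<\eta$. Indeed, at a first contact the test function $u^*-\Lambda^*\pm\eta$ would give $\eta'\le L(|\delta|+\eta)$. Since the two volumes are equal, it follows that $|\delta|\le\eta$. Hence $\eta\le2\eps e^{4L(t-t_0)}$, and the lemma follows.
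\end{proof}

Letting $\eps\to0$ gives part (c) of the theorems.

\subsection{Construction of the flow; reflection.}

Let $R_0$ be the radius of the ball of volume $|K_0|$, and let $\RR_e x=x-2\langle x,e\rangle e$ for $e\in S^n$. The Steiner point
\[
s(K)=\frac{n+1}{|S^n|}\int_{S^n}u(x)\,x\,dx
\]
depends continuously on the convex body $K$ and lies in its interior \cite{Sch}.

\begin{theorem}\label{thm-exist}
For every parabolic speed and every convex body $K_0$ there is a volume-preserving generalized solution on $[0,\infty)$ starting from $K_0$ such that
\begin{enumerate}
\item[(i)] all $K_t$ lie in a fixed ball;
\item[(ii)] $u$ and $\Lambda$ are uniformly continuous;
\item[(iii)] $s(K_{t'})\in K_t$ whenever $t'\ge t$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the scheme.} For a symmetric matrix $r$, let $G_j(r)$ be the value of $G$ after the eigenvalues of $r$ are truncated to $[1/j,j]$. Then $G_j$ is bounded, Lipschitz, nondecreasing, and depends only on the eigenvalues. Hence $f_t=G_j(r[f])$ satisfies the comparison principle on $S^n$ and on hemispheres, and has a unique viscosity solution for continuous initial data (see \cite{CIL}, and \cite{AFS} for the doubling of variables on a manifold). Choose $h=h_j\to0$ with $\eps_j:=h\sup|G_j|\to0$, and let $S$ be the solution operator at time $h$. Then $|Sf-f|\le\eps_j$. Put
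\[
W(f)=\{X\in\mathbb{R}^{n+1}:\langle X,x\rangle\le f(x)\text{ for all }x\in S^n\}.
\]
Starting from $K^0=K_0$, and writing $u^i$ for the support function of $K^i$, define
\[
K^{i+1}=W(Su^i+c_i),
\]
where $c_i\in[-\eps_j,\eps_j]$ is chosen so that $|K^{i+1}|=|K_0|$. We set $u_j(\cdot,ih)=u^i$ and $\Lambda_j(ih)=c_0+\dots+c_{i-1}$.

\emph{Step 2: reflection.} Say that $f$ \emph{folds at} $(e,\sigma)$ if
\[
f(x)-f(\RR_ex)\le2\sigma\langle x,e\rangle\quad\text{whenever }\langle x,e\rangle\ge0 .
\]
We claim that the scheme preserves this property. After a translation we may take $\sigma=0$. It is preserved by $S$, by comparison of $f$ with $f\circ\RR_e$ on the hemisphere as in \cite{CG}, and it is preserved by adding constants.

Now let $f$ fold at $(e,0)$, and let $\langle x,e\rangle\ge0$. If $X\in W(f)$ and $\langle X,e\rangle\ge0$, then
\[
\langle\RR_eX,x\rangle\le\langle X,x\rangle\le f(x),\qquad
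\langle\RR_eX,\RR_ex\rangle=\langle X,x\rangle\le f(\RR_ex).
\]
So $\RR_eX\in W(f)$. If instead $\langle X,e\rangle<0$, then $\langle X,\RR_ex\rangle\ge\langle X,x\rangle$. In both cases the support function of $W(f)$ at $\RR_ex$ is at least $\langle X,x\rangle$. This proves the claim.

By sublinearity, $u^i$ folds at $(e,u^i(e))$ for every $e$. Hence so does $u^{i'}$ for $i'\ge i$. Multiplying the folding inequality by $\langle x,e\rangle$ and integrating gives $\langle s(K^{i'}),e\rangle\le u^i(e)$, that is, $s(K^{i'})\in K^i$.

Taking $e=(x-y)/|x-y|$ also gives $u^i(x)-u^i(y)\le|x-y|\max u^0$. Since $\min u^i\le R_0$, all $K^i$ lie in a fixed ball. As their volume is fixed, their inradii are at least some $r_0>0$.

\emph{Step 3: equicontinuity.} Fix a small $\eps>0$. Compare $u^i$ and $u^{i'}$, and write $\tau=(i'-i)h$ and $\ell=c_i+\dots+c_{i'-1}$. For each $x$, the body $K^i$ lies in a ball of radius $1/\eps$, and contains a ball of radius $\eps r_0$, whose support functions at $x$ differ from $u^i(x)$ by at most $C\eps$. The scheme preserves inclusions with balls, and changes their radii by $c_i+O(h)$ at each step. For large $j$ and small $\tau$ this gives
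\begin{align*}
u^{i'}&\le u^i+\ell+C\eps+C_\eps\tau&&\text{while the partial sums $\ell$ stay in }[-1,1],\\
u^{i'}&\ge u^i+\ell-C\eps-C_\eps\tau&&\text{while they stay in }[-\eps r_0/4,1].
\end{align*}
Since the volumes agree, the first inequality gives $\ell\ge-C\eps-C_\eps\tau$. Applied with a much smaller $\eps$, this verifies the lower restriction in the second inequality, which then gives $\ell\le C\eps+C_\eps\tau$. By induction on $i'$,
\[
|\ell|+|u^{i'}-u^i|\le C\eps\quad\text{for }\tau\le\tau(\eps),\ j\ge j(\eps),
\]
uniformly in $i$. So a subsequence of $(u_j,\Lambda_j)$ converges locally uniformly to a pair $(u,\Lambda)$ with constant volume that satisfies (i)--(iii).

\emph{Step 4: the limit is a solution.} We follow \cite{BSo}. Let $u-\Lambda-\phi$ have a minimum at $(x_0,t_0)$ with $r=\nabla^2\phi+uI>0$. We may assume that $\phi$ is smooth and that the minimum is zero, strict, and global in $x$. Then $u_j-\Lambda_j-\phi$ has minima $\sigma_j\to0$ at points $(x_j,t_j)\to(x_0,t_0)$ with $t_j\in h\mathbb N$. Thus
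\[
\phi_j:=\phi(\cdot,t_j-h)+\sigma_j+\Lambda_j(t_j-h)\le u_j(\cdot,t_j-h).
\]
Fix $\gamma<G(r)$. Using a fixed cutoff function, choose $\chi_j\le\gamma$ equal to $\gamma$ near $x_0$ and equal to $-|\gamma|-\sup|G_j|$ outside a small cap around $x_0$. Then $h\|\chi_j\|_{C^2}\to0$, so $\phi_j+t\chi_j$, $0\le t\le h$, is a subsolution for $G_j$ when $j$ is large. With $c=\Lambda_j(t_j)-\Lambda_j(t_j-h)$, we obtain on a fixed smaller cap
\[
f_j:=Su_j(\cdot,t_j-h)+c\ \ge\ \psi_j:=\phi_j+h\gamma+c,\qquad r[\psi_j]>0 .
\]

Let $X_j=\psi_j(x_j)x_j+\nabla\psi_j(x_j)$ and $X_0=\lim X_j$. On the smaller cap we have $\langle X_j,x\rangle\le\psi_j(x)\le f_j(x)$. The function $u(x,t_0)-\langle X_0,x\rangle$ vanishes at $x_0$ and is positive at all other nearby points. By sublinearity it is positive for $x\ne\pm x_0$, and at $-x_0$ it equals a width of $K_{t_0}$. Since $f_j\to u(\cdot,t_0)$ uniformly, we get $\langle X_j,x\rangle\le f_j(x)$ outside the cap as well.

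Hence $X_j\in W(f_j)$ and $u_j(x_j,t_j)\ge\psi_j(x_j)$. This says that $\phi(x_j,t_j)\ge\phi(x_j,t_j-h)+h\gamma$, so $\phi_t(x_0,t_0)\ge\gamma$. At a maximum we use the opposite barrier, together with the fact that the support function of $W(f_j)$ is at most $f_j$.
\end{proof}

\section{Convergence of the flow; the proof of Theorem \ref{thm-1} and Theorem \ref{thm-2}.}\label{sec-conv}

From now on we assume (\ref{H}) and consider the solution given by Theorem \ref{thm-exist}. Let $\omega$ be the set of Hausdorff limits of $K_{t_j}$ along sequences $t_j\to\infty$. It is a compact set of convex bodies of volume $|K_0|$. By (ii), each $K\in\omega$ is the slice at $t=0$ of a generalized solution defined for all $t\in\mathbb{R}$ whose slices all belong to $\omega$. We call this a \emph{limit solution through} $K$.

\begin{lemma}\label{lem-origin}
After a translation there are constants $0<a_0\le a_1$ such that $a_0\le u_K\le a_1$ for the support function $u_K$ of every $K\in\omega$.
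\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex hull of $\{s(K):K\in\omega\}$. By (iii), $\mathcal C\subset K_t$ for all $t$, so $\mathcal C\subset K$ for all $K\in\omega$. Place the origin in the relative interior of $\mathcal C$. Then there is $\eps>0$ with $-\eps s(K)\in\mathcal C\subset K$ for all $K\in\omega$. By compactness, each $K\in\omega$ contains a ball of a fixed radius $r_1$ about $s(K)$. By convexity, it contains the ball of radius $\eps r_1/(1+\eps)$ about the origin.
\end{proof}

The central quantity is
\begin{equation}\label{rho}
\rho=\sup\left\{\frac{u_K(x)-u_K(y)}{|x-y|}:\ K\in\omega,\ x\ne y\right\}\le a_1 .
\end{equation}
If $\rho=0$, then $\omega$ consists of a ball. We assume $\rho>0$ until the end of Section \ref{sub-ball}.

\subsection{A two-point maximum principle.}

For $x\ne y$ in $S^n$ write $d=|x-y|$ and $e=(x-y)/d$, so that $y=\RR_ex$. For $\xi,\zeta\in T_xS^n$, move $x$ and $y$ along geodesics with initial velocities $\xi$ and $\RR_e\zeta$. Let $\Phi''$ be the resulting second derivative of a function $\Phi(x,y,t)$, and set
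\[
H_\Phi(\xi,\zeta)=\Phi''+\frac{u(x,t)-u(y,t)}{2}\left(|\xi|^2+|\zeta|^2\right).
\]
Direct computation gives $d'=\langle e,\xi+\zeta\rangle$ and
\[
d''=\frac{|\xi-\zeta|^2-\langle e,\xi-\zeta\rangle^2}{d}-\frac d2\left(|\xi|^2+|\zeta|^2\right).
\]
So for $\Phi=\psi(d)$ we have
\begin{align}\label{hess}
H_\Phi={}&\frac{\psi'}{d}\left(|\xi-\zeta|^2-\langle e,\xi-\zeta\rangle^2\right)+\psi''\langle e,\xi+\zeta\rangle^2\nonumber\\
&+\frac{u(x,t)-u(y,t)-d\psi'}{2}\left(|\xi|^2+|\zeta|^2\right).
\end{align}

\begin{lemma}\label{lem-two}
Let $u$ be a generalized solution and $\Phi$ a smooth function. Assume that $u(x,t)-u(y,t)-\Phi(x,y,t)$ has an interior local maximum at a point with $x\ne y$, and that there
\[
H_\Phi(\xi,\zeta)\le M(\xi-\zeta)-D(\xi)\quad\text{for all }\xi,\zeta,
\]
where $M>0$ and $D$ are symmetric matrices. Put $m=\frac12(u(x,t)+u(y,t))$. Then there is a symmetric matrix $Y$ with $-M\le Y\le2M$ and
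\begin{equation}\label{P}
P:=mI+Y-\tfrac14YM^{-1}Y-D\ge0 .
\end{equation}
Moreover, if $mI+Y>0$, then
\begin{equation}\label{speed}
\Phi_t\le G(P')-G(mI+Y)\quad\text{for every positive definite }P'\ge P .
\end{equation}
\end{lemma}

\begin{proof}
We begin with an algebraic fact. If $A(\xi)-B(\zeta)\le M(\xi-\zeta)$ for all $\xi,\zeta$, then there is $Y$ with
\begin{equation}\label{alg}
-M\le Y\le2M,\qquad A+\tfrac14YM^{-1}Y\le Y\le B .
\end{equation}
By a linear change of variables we may take $M=I$. Choosing $\zeta$ to be a small positive multiple of $\xi$ shows that $A<I$. Maximizing over $\xi$ then gives $B\ge A(I-A)^{-1}$. Let $Y$ be $A(I-A)^{-1}$ with its eigenvalues truncated above at $2$. Corresponding eigenvalues $a$ of $A$ and $c$ of $Y$ satisfy either $a=c-c^2/(1+c)$ with $-1<c\le2$, or $a<1$ with $c=2$. In both cases $a\le c-c^2/4$, which proves (\ref{alg}).

We may assume that the maximum is strict. With $v=u-\Lambda$, the function
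\[
v(x,t)-v(y,s)-\Phi(x,y,t)-\frac{(t-s)^2}{2\eta}
\]
has local maxima converging to the given point as $\eta\to0$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$, using normal coordinates, and restrict the resulting matrix inequality to the space directions. We obtain numbers $p_\eta,q_\eta$ with $p_\eta-q_\eta=\Phi_t+o(1)$, and matrices $r^1_\eta\ge0$ and $r^2_\eta$, such that
\[
p_\eta\le G(r)\ \text{ for }r>r^1_\eta,\qquad q_\eta\ge G(r)\ \text{ for }0<r<r^2_\eta,
\]
and
\[
r^1_\eta(\xi)-r^2_\eta(\zeta)\le H_\Phi(\xi,\zeta)+m\left(|\xi|^2-|\zeta|^2\right)+o(1)\left(|\xi|^2+|\zeta|^2\right).
\]
Now apply (\ref{alg}) to $A=r^1_\eta-mI+D-o(1)I$ and $B=r^2_\eta-mI+o(1)I$. The resulting matrices $Y_\eta$ are bounded, so a subsequence converges to some $Y$. Along it,
\[
0\le r^1_\eta\le P+o(1)I,\qquad r^2_\eta\ge mI+Y-o(1)I .
\]
These inequalities and the continuity of $G$ give (\ref{P}) and (\ref{speed}).
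\end{proof}

The matrix $Y$ is bounded above in terms of $M$. The quadratic term in (\ref{P}) will keep $mI+Y$ away from the boundary of the positive cone. These two bounds take the place of curvature estimates.

\subsection{Existence of an extremal pair.}

\begin{lemma}\label{lem-pair}
The supremum in (\ref{rho}) is attained.
\end{lemma}

\begin{proof}
Assume not. By compactness, for each $\delta>0$ the supremum over pairs with $d\ge\delta$ is less than $\rho$. For $0<\rho'<\rho$ set
\[
\eps=\sup\left\{\frac{u_K(x)-u_K(y)-\rho'd}{\sqrt d}:\ K\in\omega,\ x\ne y\right\}>0 .
\]
The quotient is at most $(\rho-\rho')\sqrt d$, so this supremum is attained at some $(K,x,y)$ with $x\ne y$. There $\theta:=\eps/\sqrt d\le\rho-\rho'$. As $\rho'\to\rho$, both $\theta$ and $d$ tend to zero.

Let $J=[a_0/4,a_1+a_0]$, let $C_J$ be the constant in (\ref{H}) for $G$, and fix $N>4nC_J$. In what follows, $\rho'$ is so close to $\rho$ that $\theta$ and $d$ are small in terms of $N,\rho,a_0,a_1$. Put $\sigma=\theta d$.

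Let $u$ be a limit solution through $K$, and let $\Phi=\psi(d)=\rho'd+\eps\sqrt d$. Then $u(x,t)-u(y,t)-\Phi$ attains its maximum value $0$ at $(x,y,0)$. There we have
\[
\Phi_t=0,\qquad 0<\psi'\le\rho,\qquad\psi''=-\frac{\theta}{4d},\qquad u(x,0)-u(y,0)-d\psi'=\frac\sigma2 .
\]
The tangential part of $e$ at $x$ has squared length $1-d^2/4$. Let $\hat e$ be its direction, and write $\xi=\xi_e\hat e+\xi_T$ with $\xi_T\perp\hat e$. Since $\theta(1-d^2/4)/(4d)\ge N\sigma$, formula (\ref{hess}) gives, with $w=\xi-\zeta$,
\[
H_\Phi\le\frac\rho d|w_T|^2+\frac{\rho d}{4}w_e^2+\frac\sigma4\left(|\xi|^2+|\zeta|^2\right)-N\sigma(\xi_e+\zeta_e)^2 .
\]
We have $|\zeta|^2\le2|\xi|^2+2|w|^2$ and $(\xi_e+\zeta_e)^2\ge2\xi_e^2-w_e^2$. So Lemma \ref{lem-two} applies with
\[
M(w)=\frac{2\rho}{d}|w_T|^2+\rho d\,w_e^2,\qquad D=N\sigma\,\hat e\otimes\hat e-\sigma I .
\]
Note that $M^{-1}\ge\frac1{2\rho}\left(dI+d^{-1}\hat e\otimes\hat e\right)$. If $c_i$ and $f_i$ are the eigenvalues and unit eigenvectors of $Y$, then (\ref{P}) yields
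\begin{equation}\label{eig}
m+c_i+\sigma\ge\frac{c_i^2}{8\rho}\left(d+\frac{\langle f_i,\hat e\rangle^2}{d}\right).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of the $f_i$ with $|c_i|\le a_0/2$, and let $\Pi^\perp=I-\Pi$. Recall that $a_0\le m\le a_1$. For $|c_i|>a_0/2$, inequality (\ref{eig}) gives
\[
\langle f_i,\hat e\rangle^2\le Cd,\qquad m+c_i\ge\frac{a_0^2d}{32\rho}-\theta d>0 .
\]
Therefore $mI+Y>0$ and $|\Pi\hat e|^2\ge1/2$. Furthermore,
\[
\hat e\otimes\hat e\ge\tfrac12\,\Pi\hat e\otimes\Pi\hat e-\Pi^\perp,\qquad
\tfrac14YM^{-1}Y\ge\frac{a_0^2d}{32\rho}\,\Pi^\perp\ge(N+1)\sigma\,\Pi^\perp .
\]
It follows that
\[
P\le P':=mI+Y-\sigma E,\qquad\text{where }E=\tfrac N2\,\Pi\hat e\otimes\Pi\hat e-\Pi .
\]

Along the segment from $mI+Y$ to $P'$, only the block on the range of $\Pi$ changes, and its eigenvalues stay in $J$. Let $G_{\min}>0$ be the least eigenvalue of $\dot G$ on this block. By (\ref{H}),
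\[
\tr(\dot GE)\ge G_{\min}\left(\tfrac N4-nC_J\right)>0
\]
along the segment. Hence $G(P')<G(mI+Y)$. This contradicts (\ref{speed}), because $\Phi_t=0$.
\end{proof}

This is the only place where (\ref{H}) is used.

\subsection{A ball in the limit set.}\label{sub-ball}

\begin{lemma}\label{lem-ball}
The set $\omega$ contains a ball.
\end{lemma}

\begin{proof}
Let the supremum (\ref{rho}) be attained at $(K,x_0,y_0)$, and let $u$ be a limit solution through $K$. Then
\[
Z(x,y,t):=\rho|x-y|-u(x,t)+u(y,t)\ge0,\qquad Z(x_0,y_0,0)=0 .
\]
Put $e_0=(x_0-y_0)/|x_0-y_0|$, $O=\RR_{e_0}$, and $S_+=\{x\in S^n:\langle x,e_0\rangle>0\}$. We claim that
\begin{equation}\label{claim}
Z(x,Ox,t)=0\quad\text{for all }x\in S_+,\ t<0 .
\end{equation}

Assume instead that $Z(x_1,Ox_1,t_1)>0$ for some $x_1\in S_+$ and $t_1<0$. Choose a smooth path $\gamma:[t_1,1]\to S_+$ with $\gamma(t_1)=x_1$ and $\gamma(0)=x_0$, and set
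\[
b(x,t)=\langle x,\gamma(t)\rangle-\cos\delta,\qquad\beta=e^{-Nt}\max(b,0)^2 .
\]
Fix $\delta,z_0>0$ so small that $\langle x,e_0\rangle\ge z_0$ where $b\ge0$, and that $Z(x,y,t_1)+|y-Ox|^2>0$ for all $y$ whenever $b(x,t_1)\ge0$. Consider
\[
\Phi=\rho|x-y|+|y-Ox|^2-\eps\beta(x,t)+\frac{\eta}{1-t},\qquad t_1\le t<1 .
\]
We will choose first $N$ large, then $\eps$ small, and then $\eta$ small. The function $u(x,t)-u(y,t)-\Phi$ is negative at $t=t_1$ and positive at $(x_0,y_0,0)$. So it has a positive maximum at an interior time. Since $Z\ge0$, at this maximum $b>0$ and $|y-Ox|^2\le\eps\beta$. In particular $d\ge z_0$ and $|\RR_e-O|^2\le C\eps\beta$.

At this point,
\[
\left(|y-Ox|^2\right)''\le2|\RR_e\zeta-O\xi|^2\le4|\xi-\zeta|^2+C_1\eps\beta|\xi|^2,
\]
where $C_1$ depends only on $z_0$. The last term of (\ref{hess}) for $\psi=\rho d$ is nonpositive, because $Z\ge0$. So Lemma \ref{lem-two} applies with
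\[
M=M_0I,\qquad M_0=\rho/z_0+4,\qquad D=\eps\left(\nabla^2\beta-C_1\beta I\right).
\]
By (\ref{P}), each eigenvalue $c$ of $Y$ satisfies $m+c\ge c^2/(4M_0)-|D|$. For small $\eps$, the eigenvalues of $mI+Y$ therefore lie in the interval
\[
\left[\min\left\{\frac{a_0}{2},\frac{a_0^2}{32M_0}\right\},\ a_1+2M_0\right],
\]
which does not depend on $N$ or $\eps$. Take $P'=mI+Y-D$ in (\ref{speed}). Since $\Phi_t\ge-\eps\beta_t$, we obtain
\[
\beta_t\ge\tr\left(\mathsf a\,(\nabla^2\beta-C_1\beta I)\right),
\]
where $\mathsf a$ is an average of $\dot G$ and lies in a fixed compact set of positive definite matrices. This implies
\[
Nb^2+c_0|\nabla b|^2\le C_2b,
\]
with $c_0,C_2>0$ independent of $N$. But $|\nabla b|^2=1-(b+\cos\delta)^2$ is bounded away from zero when $b$ is small. So the last inequality is impossible for $b>0$ once $N$ is large. This proves (\ref{claim}), which extends to $t=0$ by continuity.

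For $x\in S_+$, it follows that $u_K$ is touched from above at $x$ by the function $\rho|\cdot-Ox|+u_K(Ox)$. A support function touched from above by a smooth function is differentiable at the point of contact. Thus $\nabla u_K=\rho\nabla\langle\cdot,e_0\rangle$ on $S_+$, and $u_K(x)=R+\rho\langle x,e_0\rangle$ there for some constant $R$. By (\ref{claim}), the same formula holds on the opposite hemisphere. So $K$ is a ball.
\end{proof}

\subsection{$C^\infty$ convergence of the flow.}

The following regularity result is proved in the Appendix.

\begin{lemma}\label{lem-reg}
There are $\eps_*,C_*>0$ with the following property. If $K_{t_0}$ is within Hausdorff distance $\eps\le\eps_*$ of a ball of radius $R_0$, then on $[t_0+1,t_0+3]$ the flow is a smooth strictly convex solution of (\ref{flow}) with $|r[u]-R_0I|\le C_*\eps$. All derivatives of $r[u]$ are bounded there, independently of $t_0$.
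\end{lemma}

Let $\bar u(t)$ be the mean of $u$ on $S^n$, and put
\[
A=r[u]-\bar uI,\qquad\mathcal E(t)=\int_{S^n}\left(|\nabla u|^2-n(u-\bar u)^2\right).
\]
Let $u^\perp$ be the part of $u$ orthogonal to the spherical harmonics of degrees $0$ and $1$. Expansion in harmonics and Bochner's formula give
\[
(n+2)\int|u^\perp|^2\le\mathcal E\le\frac1{n+2}\int(\tr A)^2,\qquad
\int|A|^2=\int(\tr A)^2+(n-1)\mathcal E .
\]
Since $u$ is uniformly Lipschitz and the volume is fixed, $K_t$ is within distance $C\mathcal E^{1/(n+2)}$ of a ball of radius $R_0$.

Suppose that the flow is smooth and $|r[u]-R_0I|\le C_*\eps_*$. We have $\int\tr A=0$ and $G(r[u])=G(\bar uI)+G_1(\bar uI)\tr A+O(|A|^2)$. After decreasing $\eps_*$ if necessary, (\ref{supp}) gives
\begin{equation}\label{decay}
\mathcal E'=-2\int\tr A\,\big(G(r[u])-G(\bar uI)\big)\le-c\int(\tr A)^2\le-c\,\mathcal E .
\end{equation}

By Lemma \ref{lem-ball}, there is a time $t_1$ at which $K_{t_1}$ is within an arbitrarily small distance $\eps$ of a ball of radius $R_0$. Let $[t_1+1,T)$ be the maximal interval on which the flow is smooth and $|r[u]-R_0I|\le C_*\eps_*$. By Lemma \ref{lem-reg}, $T\ge t_1+3$ and $\mathcal E(t_1+1)\le C\eps^2$. If $\eps$ is small, (\ref{decay}) keeps $K_t$ within distance $\eps_*$ of a ball of radius $R_0$ on this whole interval. If $T$ were finite, Lemma \ref{lem-reg} with $t_0=T-2$ would extend the interval. So $T=\infty$, which proves (a).

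Now $\mathcal E$ decays exponentially, and the derivatives of $r[u]$ are uniformly bounded. By interpolation, $r[u]\to R_0I$ exponentially in every $C^k$-norm. Since $\lambda$ is an average of $-G(r[u])$, the speed $u_t$ decays exponentially as well. Hence $u$ converges exponentially in $C^\infty(S^n)$ to the support function of a fixed ball. This proves (b), and with it Theorem \ref{thm-1} and Theorem \ref{thm-2}.

\begin{remark}\label{rmk-sing}
Generalized solutions cannot be avoided. Take $n=1$ and $F=-1/k$. The radius of curvature, as a function of the normal angle $\theta$, satisfies
\[
r_t=r_{\theta\theta}+r+\lambda,\qquad\lambda=-\frac{\int r^2\,d\theta}{\int r\,d\theta}\le-R_0 ,
\]
by the Cauchy--Schwarz and isoperimetric inequalities. Hence $r\le e^te^{t\partial_\theta^2}r(\cdot,0)-R_0t$. Choose smooth initial curves of fixed area for which $r$ is uniformly bounded and equals $\eps$ on a fixed interval of angles. At the midpoint of this interval, the right side is $e^t(\eps+o(t))-R_0t$, uniformly in $\eps$. So the curvature blows up in finite time when $\eps$ is small. By Theorem \ref{thm-1}, the curve later becomes smooth again and converges to a circle.
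\end{remark}

\section{Appendix; regularity near a ball.}

We prove Lemma \ref{lem-reg} by the improvement of flatness of \cite{Sa,W}. Write $Q_\varrho=B_\varrho\times(-\varrho^2,\varrho^2)\subset\mathbb{R}^{n}\times\mathbb R$. The next lemma replaces the Harnack inequality of those papers. Like that inequality, it rests on measuring a contact set.

\begin{lemma}\label{lem-cal}
For each $\eta>0$ there is $\delta>0$ with the following property. Let $U\in C(\overline{Q_1})$ with $|U|\le1$. Assume that $|U_t-\Delta U|\le\delta$ in the viscosity sense, for test functions satisfying $|D^2\phi|\le1/\delta$ at the point of contact. Then $|U-U_0|\le\eta$ on $Q_{1/2}$ for some solution $U_0$ of the heat equation with $|U_0|\le1$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be small and $\delta\le\alpha/n$. Let $\tilde U$ be a sup-convolution of $U$ in $t$, with parameter so small that $U\le\tilde U\le U+\alpha$ and $\tilde U$ is a subsolution in the same sense on $Q_{9/10}$. On $Q_{3/4}$ put
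\[
\overline U(y,t)=\max_{y'}\left[\tilde U(y',t)-\frac{|y-y'|^2}{2\alpha}\right].
\]
This function is semiconvex, hence twice differentiable almost everywhere. At such a point the maximum is attained at $y^*=y+\alpha D\overline U$, and $|y^*-y|\le2\sqrt\alpha$. Let $x_i\ge-1/\alpha$ be the eigenvalues of $D^2\overline U$. For any matrix $T$,
\[
\tilde U(y^*+\xi,s)\le\overline U(y+T\xi,s)+\frac{|y^*+\xi-y-T\xi|^2}{2\alpha},
\]
with equality at $\xi=0$, $s=t$. Take $T$ diagonal in an eigenbasis of $D^2\overline U$ and optimize. We find that $\tilde U$ has a parabolic superjet at $(y^*,t)$ with time derivative $\overline U_t$ and Hessian eigenvalues
\[
h_i=\max\left\{\frac{x_i}{1+\alpha x_i},-\frac n\alpha\right\}\in\left[-\frac n\alpha,\frac1\alpha\right].
\]
Hence $\overline U_t\le\sum h_i+\delta$.

Since $h_i\le x_i$, semiconvexity gives $\overline U_t\le\Delta\overline U+\delta$ in the sense of distributions. We also have
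\[
\det(I+\alpha D^2\overline U)\ge1+\alpha\sum h_i\ge1+\alpha\overline U_t-\alpha\delta .
\]
Indeed, if some $h_i=-n/\alpha$, the middle term is nonpositive. Otherwise the first inequality follows from $\log(1+s)\ge s/(1+s)$.

For fixed $t$, the map $y\mapsto y^*$ is the gradient of a convex function, and $\tilde U(y^*,t)\ge\overline U(y,t)\ge-1$. The area formula gives, for almost every $t$,
\[
\int_{B_{3/4+2\sqrt\alpha}}(\tilde U+1)\,dy\ge\int_{B_{3/4}}(\overline U+1)\left(1+\alpha\overline U_t-\alpha\delta\right)dy .
\]
The time integral of $(\overline U+1)\overline U_t$ is bounded, so $\int_{Q_{3/4}}(\overline U-U)\le C\sqrt\alpha$.

Applying the same construction to $-U$ gives $\underline U\le U$ with the corresponding properties. Then $\overline U-\underline U$ is a nonnegative subsolution of the heat equation with right side $2\delta$, and its $L^1$-norm is at most $C\sqrt\alpha$. By the mean value inequality, $\overline U-\underline U\le C\sqrt\alpha$ on $\overline{Q_{1/2}}$. Let $U_0$ solve the heat equation in $Q_{1/2}$ with the parabolic boundary values of $U$. Comparison with $\overline U$ and $\underline U$ gives $|U-U_0|\le C\sqrt\alpha$.
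\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-reg}]
Center the ball at the origin. Multiplying $F$ by a constant only rescales time, so we may assume $\dot G(R_0I)=I$. Apply Lemma \ref{lem-comp} to the stationary ball on $[t_0,t_0+4]$. With $R(t)=R_0+\Lambda(t)-\Lambda^*(t)$ and $w=u-R(t)$, we obtain $|w|+|R-R_0|\le C\eps$, and in the viscosity sense
\begin{equation}\label{weq}
w_t=G(R(t)I+r[w])-G(R_0I).
\end{equation}

Fix $(x_*,t_*)$ with $t_*$ in a neighborhood of $[t_0+1,t_0+3]$, and shift $t_*$ to $0$. Let $V(y,t)$ be the restriction of the one-homogeneous extension of $w$ to the tangent plane at $x_*$. Then $V_t=\mathcal F(D^2V,y,t)$ for test functions with small Hessian. Here $\mathcal F$ is continuous, $|\mathcal F(0,0,t)|\le C\eps$, and for small $A$ and $y$,
\[
|\mathcal F_A-I|\le C(|A|+|y|+\eps),\qquad|\mathcal F(A,y,t)-\mathcal F(A,0,t)|\le C(|A|+\eps)|y| .
\]
Call a function \emph{admissible} if it has the form
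\[
p(y,t)=a+\langle b,y\rangle+\tfrac12A(y)+\int_0^t\mathcal F(A,0,s)\,ds .
\]
For small constants $\vartheta\le1/4$ and $\varrho_0$, put
\[
\varrho_k=\vartheta^k\varrho_0,\qquad\eps_k=\vartheta^{k/2}\eps_0,\qquad\eps_0=C\eps/\varrho_0^2 .
\]
We construct admissible functions $p_k$, with Hessians $A_k$, such that
\[
|V-p_k|\le\eps_k\varrho_k^2\ \text{ on }Q_{\varrho_k},\qquad|A_{k+1}-A_k|\le C\eps_k .
\]

Start with $p_0=\int_0^t\mathcal F(0,0,s)\,ds$. Given $p_0,\dots,p_k$, we have $|A_k|\le C\eps_0$. The function
\[
U(y,t)=\frac{(V-p_k)(\varrho_ky,\varrho_k^2t)}{\eps_k\varrho_k^2}
\]
satisfies $|U|\le1$. For test functions with $|D^2\phi|\le1/\delta$, it also satisfies
\[
|U_t-\Delta U|\le\frac C\delta\left(\frac{\eps_0}{\delta}+\varrho_0\right)+\frac{C\eps_0\varrho_k}{\eps_k}.
\]
The last term is at most $C\varrho_0$. So the right side is at most $\delta$ if first $\varrho_0$ and then $\eps$ are small. By Lemma \ref{lem-cal} and Taylor's formula, there is a caloric quadratic polynomial $q$ with bounded coefficients and $|U-q|\le\eta+C\vartheta^3$ on $Q_\vartheta$.

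Let $p_{k+1}$ be the admissible function with
\[
p_{k+1}(y,0)=p_k(y,0)+\eps_k\varrho_k^2\,q(y/\varrho_k,0).
\]
Since $\mathcal F_A(A,0,t)=I+O(\eps_0)$ for $|A|\le C\eps_0$, we get
\[
|V-p_{k+1}|\le\eps_k\varrho_k^2\left(\eta+C\vartheta^3+C\eps_0\right)\quad\text{on }Q_{\varrho_{k+1}}.
\]
The factor in parentheses is at most $\vartheta^{5/2}$ if we choose $\vartheta,\eta,\delta,\varrho_0,\eps_*$ small, in this order. This completes the induction.

The $p_k$ converge to an admissible $p$ with Hessian of size $O(\eps)$ and
\[
|V-p|\le C\eps\left(|y|+|t|^{1/2}\right)^{5/2}.
\]
This holds at every $(x_*,t_*)$ with uniform constants. Hence $r[w]$ exists, is $O(\eps)$, and is uniformly H\"older continuous in $(x,t)$, and (\ref{weq}) holds classically.

The volume of the body with support function $w(\cdot,t)+R$ is a $C^1$ function of $(t,R)$ with positive $R$-derivative. So the volume constraint makes $R(t)$, and hence $\Lambda(t)$, continuously differentiable, with $\Lambda'=\lambda$ given by (\ref{flow}). Thus $u$ is a classical solution with uniform $C^{2,1/2}$ bounds. Schauder estimates give smoothness and the bounds on all higher derivatives.
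\end{proof}

\end{document}
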